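# Networks of Complements with No Good Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers of complementary goods sit on the vertices of a graph, buyers sit on its edges, and each seller posts one price. We ask whether such a market always has an approximately efficient Nash equilibrium once sellers may randomize. The answer is no. There are networks with $M$ buyers in which every Nash equilibrium, pure or mixed, has welfare at most a $2^{-M^{\Omega(1)}}$ fraction of the monopolist's revenue. These networks have parallel edges and single-good buyers. For simple trees of maximum degree $d$, we show that the price of stability of pure equilibria is $\Theta(\log d)$.

## 1 Introduction

A firm that needs two patents pays two license fees, and each patent holder ignores the sales that her fee costs the other. Cournot [4] observed that this can make competing sellers of complements worse for society than a monopoly. When each patent is used in several products, the fees of all holders become interdependent. How much can be lost in such a market, even if the sellers coordinate on their best equilibrium?

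Babaioff, Blumrosen and Nisan [1] posed this question for a pricing game on a graph. They proved that every *non-malicious* pure equilibrium, in which sellers with no revenue price at zero, collects an $\Omega(1/(w+\log d))$ fraction of the maximum welfare. Here $w$ is the arboricity and $d$ is the maximum degree. Their theorem allows parallel edges and buyers who want a single good. They conjectured that best replies always lead to such an equilibrium, which would give every network an approximately efficient one.

Mixed strategies appear to offer a way around the existence question, since mixed equilibria always exist. Some of them are poor. On a single edge of value 1, let each seller post $\varepsilon$ with probability $\varepsilon/(1-\varepsilon)$, and $1-\varepsilon$ otherwise. This is an equilibrium in which each earns $\varepsilon$. Of course, the same edge also has the efficient equilibrium $(1/2,1/2)$. We show that a surrounding network can destroy all equilibria except poor ones of this kind.

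**Our Results:**

Our main result is that the price of stability is exponential, even over mixed equilibria.

**Theorem:** *There is a constant $c>0$ and there are networks with arbitrarily many buyers $M$ in which every mixed Nash equilibrium has expected welfare at most $2^{-M^c}$ times the monopolist's revenue.*

Thus no guarantee that is polynomial in the degree, the arboricity or the size of the market holds for any selection of Nash equilibria. The theorem is proved in the general model of [1], and it uses both parallel edges and single-good buyers.

The difficulty is that destroying the good equilibria of one edge requires other markets of comparable value, and these have good equilibria of their own. Our main tool is a market between two sellers that can be switched on and off by much smaller markets. With it we build a sequence of *levels* of geometrically decreasing value. Each level contains sellers whose mixed strategies compute a circuit, and this circuit drives the larger markets to poor equilibria. Once they are there, the later levels shut this level down as well. Only exponentially small levels trade with non-negligible probability.

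We also settle the case of trees, for which [1] left a gap between $\Omega(\log\log d)$ and $O(\log d)$.

**Theorem:** *There are simple trees of maximum degree $d$, without single-good buyers, in which every pure equilibrium has welfare $O(1/\log d)$ times the monopolist's revenue.*

**Related Literature:**

The previous lower bounds on the price of stability concern pure equilibria. They are $\Omega(\sqrt{\log d})$ for simple graphs [1] and $\Omega(\sqrt d)$ for two sellers with $d$ common buyers, which is tight for two sellers [2]. Our switchable market has demand proportional to the inverse square of the price, the borderline case behind the square-root bound of [2].

A single edge is Nash's demand game [9], whose mixed equilibria were studied by Malueg [8]. Encoding arithmetic in mixed strategies is a standard idea in equilibrium complexity [5, 6]. For networks of substitutes [3], Hajiaghayi and Shin [7] prove PPAD-completeness by confining sellers to two prices, as our gates do. Our circuits must also be exact, and they must stop earning revenue when their work is done.

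## 2 Model

Each seller $i$ has zero cost and posts a price $p_i\ge0$. Each buyer wants one good or a pair of goods, and buys if the total price is at most her value. The *welfare* is the total value of the buyers who buy. The *monopolist's revenue* is the largest total revenue over all price vectors.

A *market* is a group of identical buyers. It has a *value* and a *mass*, and its *weight* is their product. We allow masses that are multiples of $1/Q$. Multiplying all masses by $Q$ gives ordinary buyers and does not change the equilibria.

In a mixed profile the prices are independent, and we write $F_i(x)=\Pr[p_i\le x]$. The *demand* of $i$ at $x$ is the expected mass she sells at price $x$. Her revenue is upper semicontinuous in $x$. We denote its maximum by $r_i$ and call the maximizers *optimal*. In a mixed Nash equilibrium, every price in a seller's support is optimal.

**Observation 2.1.** *Every network has a mixed Nash equilibrium.*

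*Proof.* Restrict prices to a compact interval $[0,\bar p]$ with $\bar p$ above all values. By Reny [10, Propositions 3.2 and 5.1, Corollary 5.2], a compact game with bounded Borel payoffs has a mixed equilibrium under two conditions. The first is that the sum of the payoffs is upper semicontinuous, which holds here. The second is that at every mixed profile, each player can secure her payoff, up to an arbitrarily small loss, against all nearby profiles. A seller does so by slightly lowering an optimal price. ∎

## 3 Special Families of Graphs: Trees

**Theorem 3.1.** *There are simple trees of maximum degree $d$ in which the monopolist's revenue is $\Omega(\log d)$ times the welfare of every pure equilibrium.*

*Proof.* Let $H=\sum_{i\le d-2}1/i$. The tree $\mathcal T_j(s)$ has a root $A$ with $d-2$ leaves, on edges of values $s,s/2,\dots,s/(d-2)$. It also has an edge $(A,B)$ of value $10s$. If $j>1$, then $B$ has edges of value $7s$ to the roots of six copies of $\mathcal T_{j-1}(s/6)$. We use $\mathcal T_J(1)$ with $J=\lceil H\rceil$. A monopolist earns $JH$ from the leaves.

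We show by induction that in equilibrium each copy of $\mathcal T_j(s)$ has welfare at most $(53j+1.2H)s$. If $p_A>s/2$, at most one leaf edge of $A$ is sold, and the bound follows.

Otherwise $A$ earns at most $2s$, so $p_B\ge8s$. Then $B$ sells no edge of value $7s$ and earns at most $10s$. Hence at most one child of $B$ prices below $2s$, as otherwise $B$ could earn more than $10s$.

A child $A'$ that prices at least $2s$ sells nothing. Its neighbor $B'$ must then price at least $10s'$, where $s'=s/6$, and so $B'$ sells nothing. The children of $B'$ must then price at least $7s'$, and the argument repeats. So nothing is sold in five of the six subtrees, and the welfare is at most
$$(H+52)s+(53(j-1)+1.2H)s/6\le(53j+1.2H)s.$$
The ratio for the whole tree is therefore at least $H/55$. ∎

## 4 Two Building Blocks: Ladders and Circuits

From now on, *equilibrium* means mixed Nash equilibrium.

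### 4.1 Ladders

Let $G\ge10$, $m\ge100G^3$ and $b=T/G$. Define
$$g(P)=m\left(\frac{T^2}{\max(P,b)^2}-1\right)\ \text{ for }P\le T,\qquad g(P)=0\ \text{ for }P>T.$$
An *$(m,T,G)$-ladder* between sellers $i$ and $\ell$ is a set of unit-mass buyers of their two goods. For every $P$, the number of these buyers with value at least $P$ lies in $[g(P)-2,g(P)]$. The total weight of the ladder is at most $2mTG$.

Left alone, both sellers fall to the bottom of the ladder, where the revenue is of order $mTG$. An outside market of weight only $O(mT)$ pushes $\ell$ off the top. The following lemmas hold in every equilibrium and are proved in Appendix A.

**Lemma 4.1.** *Suppose that, apart from the ladder, the demand of $i$ is at most $m/4$, and the demand of $\ell$ consists of one single-good buyer with value in $(0,b]$. Then $r_i\ge mTG/10$, and every optimal price of $i$ below $T$ is at most $3b$.*

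**Lemma 4.2.** *Suppose that, apart from the ladder and one such buyer, the demand of $\ell$ is constant on $[0,2T]$ and at least $100m$ there. Suppose also that the demand of $i$ apart from the ladder is at most $\kappa$, and that $r_i\ge8G^4(\kappa+2)T$. Then $\ell$ never prices below $T$.*

### 4.2 Circuits

Fix $K=2^{10}$ and a large integer $L$, and let $\zeta=K^{-L^3}$. The word *polynomial* always refers to $L$. A *circuit* at scale $\theta$, with tolerance $\delta=\theta/K^4$, has three kinds of components.

- A *sensor* on an outside seller $i$ at a price $s\le5\theta$ produces a reading $\hat F_i(s)$. The reading is *valid* if $0.99F_i(s)\le\hat F_i(s)\le1.01F_i(s+\delta)$.
- A *variable* $x\in[0,1]$ has a rule $x=[\varphi]$, which requires $x=1$ if $\varphi>0$ and $x=0$ if $\varphi<0$. Here $\varphi$ is built from variables and readings using $\min$, $\max$ and affine combinations with dyadic coefficients. Rules may be circular. Some variables are designated as *outputs*.
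- A *wall* of a variable $x$, at $s\le5\theta$ and with mass $\gamma$, adds to an outside seller's demand. It adds $\gamma x$ on $[0,s]$, at most $\gamma x$ on $(s,s+\delta]$, and nothing beyond. Two sellers given the same wall receive exactly the same function.

A circuit is *sound* if its readings are valid, its walls act as described, and every output is zero when its $\varphi$ is negative. It is *exact* if, in addition, all rules hold.

We realize a circuit by sellers called *gates*. They share markets with a *supplier* $h$, whose low price keeps them working. Each gate also has a *closing market* of value $V/4$ with a seller $k$, whose low price draws the gate away. The mass of a closing market is $\nu$, $10\nu$ or $100\nu$.

**Lemma 4.3.** *Every circuit with polynomial description length and polynomial wall masses has a realization by polynomially many gates. Their non-closing markets have polynomial total mass and values at most $100\theta$. There is a polynomial $\Gamma$, independent of $\nu$ and $V$, with the following property.*

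*Let $V\ge K^2\Gamma\theta$ and $T\le\theta/(K\Gamma)$. In every equilibrium with $F_h(T)=1$ and $F_k(T)=F_k(V/4)=\beta$:*

1. *Each sensor adds at most $\zeta$ to its target's demand, and only at prices up to $6\theta$.*
2. *Either the circuit is sound, or the walls of its outputs add nothing.*
3. *If $\nu\beta V\le\theta$, the circuit is exact.*

The proof is in Appendix B. Parts 1 and 2 will ensure that a circuit does no harm while it is being shut down.

## 5 An Impossibility Result for General Graphs

**Theorem 5.1.** *For every sufficiently large $L$ there is a network with $L^{O(1)}$ sellers and buyers in which every mixed Nash equilibrium has expected welfare at most $2^{-L}$ times the monopolist's revenue.*

### 5.1 The Network

The network has *pairs* of sellers $(h_t,k_t)$ for $t=1,\dots,L$. For parameters $\mu$ and $m$ fixed below, let
$$\theta_v=K^{-v},\quad T_v=\frac{\theta_v}{10^6m},\quad V_t=\frac{\theta_{t+2}}{\mu},\quad e(t)=L(L+2-t),\quad \tau_t=\frac{4K^2\theta_{e(t)}}{V_t}.$$
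There are *levels* $v=2,\dots,e(1)$, and level $v$ contains a circuit at scale $\theta_v$. Level $v$ *watches* pair $t$ if $t<v\le e(t)$.

Pair $t$ will end up as in the example of the introduction. Each of its sellers posts a tiny price with probability about $\tau_t$, and otherwise a price near $V_t$.

**Main markets.** For each level watching pair $t$ and each $i\in\{h_t,k_t\}$, we add a seller $A$, called the level's *probe* for $i$. Pair $t$ has two *sides*, one containing $h_t$ and one containing $k_t$. A probe for $i$ joins the side opposite to $i$. The sellers $h_t,k_t$ have *size* 1, and probes have size $\mu$. Every two sellers on opposite sides share a *main market* of value $V_t$, whose mass is the product of their sizes.

**Measurements.** Fix a level $v$, a pair $t$ that it watches, and $i\in\{h_t,k_t\}$. Write $\theta=\theta_v$. Next to the probe $A$ we add a *reference* seller $B$. The circuit reads $\hat\alpha_i=\hat F_i(\theta)$, $\hat F_A(3\theta)$, $\hat F_A(5\theta)$ and $\hat F_B(3\theta)$. It has the following variables and walls.

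| Rule | Wall at | Mass | Placed on |
|---|---|---|---|
| $q_1=[\min(\frac12-\hat F_B(3\theta),\ 2\zeta-\hat F_A(5\theta))]$ | $2\theta$ | $2$ | $A$ and $B$ |
| $q_2=[\zeta-\hat F_A(5\theta)]$ | $4\theta$ | $1$ | $A$ and $B$ |
| $q_3=[\frac34\hat\alpha_i-q_3]$ | $5\theta$ | $2\mu$ | $B$ |

Let $\hat\rho_i=4\theta q_2/\mu$ and $\hat\rho^t=\max(\hat\rho_{h_t},\hat\rho_{k_t})$.

Informally, $q_2$ makes $A$ indifferent between the walls and the main markets, so $\hat\rho_i$ estimates the revenue those markets offer. The variable $q_1$ makes $B$ indifferent between the first two walls. Which of them $A$ prefers then reveals whether the side of $i$ uses intermediate prices.

**Offers.** Define
$$\varphi_i=\min\left(\hat\rho^t-K^2\theta,\ \max\Big(\frac{\hat\rho^t}{2V_t}-\hat\alpha_i,\ \frac\zeta2-\hat F_A(3\theta)\Big)\right).$$
The level has a variable $o_i=[\varphi_i]$, with two exceptions.

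- At level $e(t)$ the rule is $o_i=[\max(\varphi_i,\tau_t-\hat\alpha_i)]$.
- At level $t+1$ the rules are $o_{h_t}=[\max(\varphi_{h_t},\Lambda_t-10)]$ and $o_{k_t}=[\min(\varphi_{k_t},20-\Lambda_t)]$.

The *alarm* $\Lambda_t$ is computed by level $t+1$ from its own measurements of the earlier pairs:
$$\Lambda_1=0,\qquad\Lambda_t=\max_{s<t}\max\big(\hat\alpha_{h_s}/\tau_s,\ \hat\rho^s/\theta_{t+1}\big).$$
The outputs of a circuit are its variables $q_1$, $q_2$ and $o_i$.

The variable $o_i$ controls an *offer* of revenue to $i$ at a low price. If $v>t+1$, the offer is a wall of $o_i$ on $i$, at $\theta/K^3$ and with mass $10K^6$.

If $v=t+1$, the offer is an $(m,T,G)$-ladder between $i$ and a new seller $\ell$, where $T=T_v$ and $G=10^8/(K\mu)$. Thus $mTG=100V_t$. Two more sellers $z,z'$ operate this ladder:

- $z$ and $z'$ share a $(400m,10T,10)$-ladder.
- $z$ and $\ell$ share a market of value $5T$ and mass $100m$.
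- $\ell$ and $z'$ each have one single-good buyer of value $\zeta$.
- $z$ has a wall of $o_i$, and $\ell$ has a wall of $\bar o_i=[1-o_i-\bar o_i]$. Both walls are at $\theta$ and have mass 1.

**Members.** The *members* of a level are its gates, its references and its sellers $\ell,z,z'$. For $v\le L$, the supplier of level $v$ is $h_v$, and every member has a closing market of value $V_v/4$ with $k_v$. Its mass is $100\nu$ for members that are not gates. For $v>L$ there are no closing markets, and the supplier's markets are replaced by single-good buyers. This amounts to a supplier whose price is zero.

**Parameters.** As long as $\mu\ge2^{-L}$, each circuit has $O(L)$ rules with coefficients of $O(L^3)$ bits. We can therefore fix three polynomial bounds that do not depend on $\mu$ or $m$:

- $n\ge e(1)$ bounds the number of members of a level.
- $\Gamma$ is given by Lemma 4.3.
- $\omega\ge\Gamma$ is such that the markets of the members of level $v$ have total weight at most $\omega\theta_v$, excluding the closing markets and the two ladders that serve as offers.

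Let $\nu=1/(10^4n)$, and let $\mu$ be the largest power of $1/2$ with $\mu\le\nu^2/(K^4\omega)$. Let $\kappa\ge\Gamma$ be a polynomial bound on the total mass of the markets of any $h_t$ or $k_t$, excluding her ladder. Finally, let $m=\lceil100G^4(\kappa+2)\rceil$.

The total mass is polynomial and the masses have a polynomial common denominator. So the network has polynomially many buyers. We will use the following facts freely.

- Each side has total size at most $1.01$.
- The closing markets of $k_t$ have total mass at most $0.01$.
- Apart from the main markets, all markets of the sellers on the sides of pair $t$ have value at most $V_t/4$.
- Apart from the main markets and her ladder, the markets of $h_t$ or $k_t$ have total weight at most $V_t/10$.

### 5.2 Supporting Claims

Fix an equilibrium. For $i\in\{h_t,k_t\}$, let $S_i(x)$ be the sum of $\mathrm{size}(j)F_j(x)$ over the side of $i$. Define
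$$\rho_i=\max_x\,xS_i(V_t-x),\qquad\rho^t=\max(\rho_{h_t},\rho_{k_t}).$$
Thus $\rho_i$ is the revenue per unit of size that the main markets offer to the side opposite to $i$. Note that $\rho^t\le1.01V_t$ and $S_i(x)\le\rho^t/(V_t-x)$ for $x<V_t$. Pair $t$ is *parked* if $\rho^t\le2\tau_tV_t$, and *nearly parked* if $\rho^t\le50\tau_tV_t$.

A level $v\le L$ is *awake* if $F_{h_v}(T_{v+1})=1$ and $F_{k_v}(V_v/4)=0$. Levels beyond $L$ are always awake. By Lemma 4.3, the circuit of an awake level is exact.

A level is *asleep* if its members always price above $100\theta_v$. They can then trade only in their closing markets. By convention there is an empty level 1, which is asleep and not awake.

The following claims are proved in Appendix C. The first two describe the offers and the measurements.

**Claim 5.2.** *Let level $t+1$ be awake, let $i\in\{h_t,k_t\}$, and consider this level's variable $o_i$. If $o_i=1$, then $F_i(T_{t+1})=1$. If $o_i=0$, and either $r_i\ge\theta_{t+1}/1000$ or $F_i(T_{t+1})\le\theta_{t+1}/(400V_t)$, then the ladder adds nothing to the demand of $i$.*

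**Claim 5.3.** *Let level $v$ watch pair $t$, let $A$ be its probe for $i$, and let $\theta=\theta_v$.*

1. *If the circuit is sound, then $\hat\rho_i\le\rho_i+\theta$. Moreover, either the walls on $A$ add nothing or $F_A(5\theta)\le3\zeta$.*
2. *If the level is awake and $\rho_i\ge K^2\theta/4$, then $\hat\rho_i\ge\min(0.99\rho_i,4\theta/\mu)$.*
3. *Under the hypotheses of part 2, suppose that $\rho_i\le2\theta/\mu$ and that $S_i(V_t-x)=a$ for all $x\in[\theta,5\theta]$. If $\hat F_A(3\theta)>0$, then $a\le1.5\hat\alpha_i+7\zeta/\mu$. If $a<1.5\hat\alpha_i-7\zeta/\mu$, then $\hat F_A(3\theta)>\zeta/2$.*

Part 1 and the validity of the readings give:

$(*)$ *If the circuit of level $t+1$ is sound and all pairs before $t$ are parked, then $\Lambda_t<10$.*

The *principal level* of pair $t$ is the smallest $v>t$ with $\rho^t\ge2K^2\theta_v$. It forces both sellers to post low prices often enough.

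**Claim 5.4.** *We always have $\rho^t\ge\tau_tV_t/2$, so the principal level $v$ exists and $v\le e(t)$. Suppose that it is awake, and that $\Lambda_t<20$ in case $v=t+1$. Then each $i\in\{h_t,k_t\}$ satisfies*
$$F_i(2\theta_v)\ge0.48\rho^t/V_t.$$
*Moreover, either $F_i(T_v)=1$ or this level's probe $A$ for $i$ has $\hat F_A(3\theta_v)>0$.*

We need three more terms for a level $v$ that watches pair $t$.

- It is *discreet* if its sensors satisfy Lemma 4.3(1) and its probes satisfy the alternative in Claim 5.3(1).
- It is *silent* for $t$ if it is discreet and its offers to $h_t,k_t$ add nothing.
- It is *regular* for $t$ if it is awake, and $\Lambda_t<10$ in case $v=t+1$.

Awake levels are discreet, and asleep levels are silent. The next claim is the heart of the proof.

**Claim 5.5.** *Suppose that level $t$ is asleep, that every level watching pair $t$ is silent or regular for $t$, and that the principal level is regular for $t$. Then pair $t$ is parked.*

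The last two claims describe how a level is shut down. In both, $2\le u\le L$.

**Claim 5.6.** *If all pairs before $u$ are nearly parked and $F_{k_u}(2\theta_{u+1})\ge0.48\rho^u/V_u$, then level $u$ is asleep.*

**Claim 5.7.** *Suppose that $F_{h_u}(T_{u+1})=1$. If pair $t<u$ is nearly parked and all pairs before $t$ are parked, then level $u$ is silent for $t$.*

### 5.3 Proof of Theorem 5.1

Let $u\le L$ be the last level that is not awake.

*First, $\Lambda_u\le20$.* Otherwise $u\ge2$, and level $u+1$ sets $o_{h_u}=1$ and $o_{k_u}=0$. By Claim 5.2, $F_{h_u}(T_{u+1})=1$. So $k_u$ can earn $V_u-T_{u+1}$, and by the same claim her ladder adds nothing. A price up to $V_u/4$ then earns her at most $0.36V_u$. Hence level $u$ is awake, a contradiction.

*Every pair $t<u$ is nearly parked.* Level $u+1$ measures $\hat\rho^t\le20\theta_{u+1}$, so Claim 5.3(2) gives $\rho^t<K^2\theta_{u+1}/4$. The principal level of $t$ is therefore beyond $u+1$, and it is awake. By Claim 5.4, the reading of level $u+1$ satisfies
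$$20\tau_t\ge\hat\alpha_{h_t}\ge0.99\cdot0.48\,\rho^t/V_t,$$
as required. Claims 5.4 and 5.6 now show that all levels before $u$ are asleep.

*Every pair $t<u$ is parked.* We use induction on $t$. If $\Lambda_u\le10$, then level $u$ is asleep by Claims 5.4 and 5.6. If $\Lambda_u>10$, then $F_{h_u}(T_{u+1})=1$ by Claim 5.2, and Claim 5.7 applies. In both cases level $u$ is silent for $t$. The levels between $t$ and $u$ are silent, and the later levels watching $t$ are regular. So Claim 5.5 applies.

*Pair $u$ is parked and $u=L$.* By $(*)$ we have $\Lambda_u<10$. Hence level $u$ is asleep, and Claim 5.5 parks pair $u$. If $u<L$, then $(*)$ also gives $\Lambda_{u+1}<10$. Claim 5.4 then gives $F_{k_{u+1}}(2\theta_{u+2})>0$, although level $u+1$ is awake. So $u=L$.

We have shown that all pairs are parked and all levels up to $L$ are asleep. It remains to bound the welfare.

A sale in a main or closing market of pair $t$ requires a seller on one of its sides to price at most $V_t/2$. Since $S_i(V_t/2)\le2\rho^t/V_t$, these markets yield welfare at most $6\rho^t\le48K^2\theta_{2L}$. The sum over all pairs is at most $V_L$.

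All other trade takes place in markets of levels beyond $L$. Their total weight is at most $2\omega\theta_{L+1}+400V_L\le401V_L$. So the welfare is at most $402V_L$.

A monopolist earns at least $V_1=K^{L-1}V_L$ by pricing $h_1$ and $k_1$ at $V_1/2$. This proves the theorem. ∎

## 6 Additional Results on Exact vs. Approximate Equilibria

Together with the revenue guarantee of [1], Theorem 5.1 shows that these networks have no non-malicious pure equilibrium. Thus the convergence conjecture of [1] fails in the general model, for every starting point and every order of play.

In terms of input length, the theorem is tight up to the constant $c$. Our networks can be written with polynomially many bits. Conversely, consider a network with an $s$-bit description and a single-good buyer of positive value. Every equilibrium earns at least that value, so the ratio is at most $2^{O(s)}$.

Exact best replies are essential to the result.

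**Proposition 6.1.** *For every $\varepsilon\in(0,1)$, every network has a mixed profile in which each seller $i$ earns at least $(1-\varepsilon)r_i$, and the total revenue is at least $\varepsilon(1-\varepsilon)/(1+\ln d)$ times the maximum welfare.*

*Proof.* Give each buyer of a pair mass $1-\varepsilon$, and add at each of her two sellers a single-good market with the same value and mass $\varepsilon$. Take an equilibrium of this game. In the original game, let each seller follow it with probability $1-\varepsilon$ and price at zero otherwise. The demands are the same in the two games, so each seller earns $(1-\varepsilon)r_i$. The $j$-th largest value among the buyers of $i$ is at most $r_i/(\varepsilon j)$. Summing over $j$ and $i$ gives the bound. ∎

Two questions remain open. Does Theorem 5.1 hold for simple graphs without single-good buyers? Is the price of stability of mixed equilibria bounded by any function of the degree alone?

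## A Ladders: Proofs

Let $f_p(x)=xg(x+p)$. The ladder revenue of a price $x\le T$ against $p$ lies in $[f_p(x)-2T,f_p(x)]$, and it is zero if $x+p\ge T$. The function $f_p$ is continuous, it is increasing while $x+p<b$, and
$$f_p'(x)=\frac{mT^2(p-x)}{(x+p)^3}-m\qquad\text{for }b<x+p<T.$$
Let $\Delta=T/(4G^3)$. Then $\Delta\le b$ and $m\Delta\ge25T$.

**Proof of Lemma 4.1.** Let $Y$ be the largest price in the support of $\ell$. Since $r_\ell>0$, if $Y>b$ then $Y$ sells on the ladder with positive probability.

We have $(p-x)/(x+p)^3\le1/(27x^2)$, so $f_p'(x)\le-m/2$ when $x\ge0.3T$ and $x+p<T$. If $Y>T/3$, moving to $0.3T$ gains at least $mT/60-2T>0$ against each $p<T-Y$. It loses nothing against other $p$. Hence $Y\le T/3$.

Let $Y'=\max(Y,2b)\le T/3$, and let $X\in(Y',T)$ be optimal for $i$. For every $p\le Y'$,
$$f_p(Y')-f_p(X)\ge m\big(\min(X,T-p)-Y'\big)\ge m(X-Y')/2.$$
Moving to $Y'$ loses at most $m(X-Y')/4$ in her other markets. So $X-Y'\le8T/m\le\Delta$.

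Suppose that $Y>2b$. All prices $p<T$ in the support of $i$ are then at most $Y+\Delta$. For such $p$ with $p<T-Y$, and for $x\in[Y-\Delta,Y]$,
$$f_p'(x)\le2mT^2\Delta/b^3-m=-m/2.$$
Moving from $Y$ to $Y-\Delta$ gains at least $m\Delta/2-2T>0$ against these $p$, and loses nothing against the others. This is a contradiction.

So $Y\le2b$, and the optimal prices of $i$ below $T$ are at most $3b$. Finally, $r_i\ge b(g(3b)-2)\ge mTG/10$. ∎

**Proof of Lemma 4.2.** If $\ell$ moves from $x\in[T/100,T)$ to $2T$, she gains at least $100m(2T-x)-mT^2/x-T>0$. So all her prices below $T$ are below $T/100$. Suppose that there are such prices, and let $Y$ be the smallest. Let $X>0$ be the smallest price in the support of $i$, and let $y=\max(Y-X,0)$.

We first bound $y$, assuming $y>0$. Let $x\in[X,Y]$, $p\in[Y,T/100]$ and $P=x+p$. Wherever the derivative exists,
$$(\ln f_p)'(x)\ge\frac1x-\frac{2}{P(1-P^2/T^2)}\ge\frac1x-\frac2{x+Y}-\frac{3(x+Y)}{T^2}\ge\frac{Y-x}{2Y^2}-\frac{6Y}{T^2}.$$
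The middle step uses that $P(1-P^2/T^2)$ is increasing in this range. Integrating gives $f_p(Y)\ge e^Ef_p(X)$, where $E=y^2/(4Y^2)-6Yy/T^2$.

At $X$, seller $i$ earns at least $r_i-\kappa T$ from the ladder. Since $Y$ is no better, $e^E(r_i-\kappa T)-2T\le r_i$. Thus $E\le1/(4G^4)$, which gives
$$y\le24Y^3/T^2+Y/G^2.$$

Now let $\ell$ move from $Y$ to $Y+\Delta$. Against every $p\ge X$, throughout this interval,
$$f_p'\ge-m-\frac{mT^2(y+\Delta)}{\max(Y,b)^3}\ge-27m.$$
She gains at least $(100-27)m\Delta-3T>0$, a contradiction. ∎

## B Circuits: Proofs

**Proof of Lemma 4.3.** Choose units so that $10\theta=1$. Let $H\ge10$ be a polynomial integer that bounds the sum of all wall masses, all constants $c$ below, and the masses of all arrows into gates of types 4 and 6. Let $\Gamma=24K^6H$.

*Gates.* A gate has a type $j\in\{2,4,6,8\}$. It shares two markets with the supplier: one of value $j$ and mass $\Gamma/j$, and one of value 1 and mass $\Gamma-\Gamma/j$. Its other non-closing markets will have values at most 10 and total mass at most $20H$.

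A gate has *class* 1, 2 or 3, with closing mass $\nu'=100\nu$, $10\nu$ or $\nu$ respectively. The closing market adds the constant demand $\nu'\beta$ on $[0,10]$, and its best revenue lies between $\nu'\beta V/5$ and $\nu'\beta V/4$. Call a class *undisturbed* if $\nu'\beta V\le\Gamma$. Its gates then price at most 10. If $\nu'\beta V>10\Gamma$, they price above 10. So if a class is disturbed, the gates of all earlier classes trade only in their closing markets.

Suppose that a gate has an optimal price at most 10. Then $\nu'\beta\le10^{-4}$, and its two supplier markets must earn at least $\Gamma(1-T)-210H$ at that price. So the price lies in the *low window* $[1-\delta,1]$ or the *high window* $[j-\delta,j]$.

Let $d_{lo}$ and $d_{hi}$ be the demands in these windows from the other non-closing markets. The best high revenue minus the best low revenue is $jd_{hi}-d_{lo}$, up to an error of $0.01$. If $d_{lo}$ varies within its window, this holds for a number between its extremes. A supplier market of value $1.5$ adds any desired *low bias* to $d_{lo}$. One of value 9 adds any *flat bias* to both demands.

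Write $x_f$ for the probability that gate $f$ prices in its low window. An *arrow* of mass $\gamma$ from $f$ to a gate of smaller type $j$ is a market of value $j+2$. It adds exactly $\gamma x_f$ to the target's demand in both windows. For the source it adds nothing in the high window and at most $\gamma$ in the low window, with equality if the target is undisturbed.

*Basic rules.* We first realize $x=[c-I]$, where $c$ is a nonnegative integer and $I$ is a nonnegative integer combination of the numbers $x_f$ of gates of types 6 and 8. We use gates $U,Y,Z$ of types $4,2,8$, and the variable is $x=x_Z$.

- $U$ receives arrows that add $I$, and an arrow of mass 1 from a common calibration variable $x_0$. It has flat bias $4H-c$ and low bias $2H+\frac32$.
- $Y$ receives an arrow of mass $10H$ from $U$, and has low bias $5H$.
- $Y$ and $Z$ share a market of value $9.5$ and mass $2H$. Within the windows, it is sold unless both are high.

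The variable $x_0$ is built in the same way, with $c=I=0$. The $Z$-gates of outputs have class 1, and all other gates $U,Y,Z$ have class 3.

Suppose that class 3 is undisturbed. For $Y$, the quantity $2d_{hi}-d_{lo}$ is at least $3H$ if $x_U=1$, and at most $-H$ if $x_U=0$. For $Z$, we have $d_{hi}=2Hx_Y$ and $2H\le d_{lo}\le3H$. So $x_U=0$ implies $x=0$. If $Z$ is undisturbed, $x_U=1$ implies $x=1$.

Within the windows, all $U$-gates have exactly the same demand function, apart from the additive constant $J=4H+x_0+I-c$. The advantage of the high window is strictly increasing in $J$. It therefore vanishes at a single point $J^*$ common to all these gates, and $|J^*-4H-\frac12|\le0.01$.

If $4H+x_0<J^*$ then $x_0=1$, and if $4H+x_0>J^*$ then $x_0=0$. Both are impossible, so $4H+x_0=J^*$. Hence $x=0$ when $I>c$, and $x=1$ when $I<c$ and $Z$ is undisturbed. The comparison is exact, although the supplier's price is unknown.

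*General rules.* We use auxiliary variables of class 3. The rule $\bar x=[1-x-\bar x]$ forces $\bar x=1-x$, which makes coefficients of both signs available. For an affine form $\psi$, the rule $y=[\psi-y]$ forces $y$ to be $\psi$ truncated to $[0,1]$. This gives sums, differences, minima and maxima. The rule $y=[x-2y]$ gives $x/2$.

Represent each intermediate quantity $a$ of $\varphi$ by $\frac12+2^{-N}a$, for a sufficiently large polynomial $N$. Repeated halving and addition compute the representative $y$ of $-\varphi$ with polynomially many variables. Then $x=[1-2y]$ is the desired rule.

*Walls.* A wall of $x$ at $s$ is a market of value $1+s$ between the $Z$-gate of $x$ and the outside seller. It has the stated effect, and it adds nothing if that gate always prices above 10.

*Sensors.* A sensor on $i$ at $s$ is a gate $S$ of type 6 and class 2, together with a twin $S'$ of the same type and class. Each has low bias $\frac32$, receives an arrow of mass 1 from the variable $y=[x_{S'}-\frac12]$, and is read through one outgoing arrow of mass 1. In addition, $S$ receives an arrow of mass 2 from the variable $a=[x_S-\zeta]$, and shares a market of value $1+s$ and mass 1 with $i$. The reading is $10a$.

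If class 3 is disturbed, $S$ prices above 10. Otherwise, $x_S>\zeta$ would force $a=1$, and $S$ would strictly prefer its high window to its low one. So $x_S\le\zeta$, which proves part 1.

Suppose that class 2 is undisturbed. The twin is high if $y=1$ and low if $y=0$. So $x_{S'}=\frac12$, and the twin has the same best revenue in both windows. The best revenue of $S$ exceeds this amount:

- in the high window, by between $2a(6-\delta)$ and $12a$;
- in the low window, by between $(1-\delta)(2a+F_i(s))$ and $2a+F_i(s+\delta)$.

If $x_S=\zeta$, the two excesses are equal, so the reading is valid. If $x_S<\zeta$, then $a=0$ and the high window is optimal. This forces $F_i(s)=0$, and the reading is again valid.

Thus the circuit is sound when class 2 is undisturbed. When class 2 is disturbed, the $Z$-gates of all outputs price above 10. This proves part 2. If $\nu\beta V\le\theta$, no class is disturbed, which proves part 3. ∎

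## C General Graphs: Proofs

**Proof of Claim 5.2.** Write $\theta=\theta_{t+1}$ and $T=T_{t+1}$.

If $o_i=1$, seller $z$ earns $\theta$ at her wall, and less than $0.1\theta$ at any price up to $5T$. So she adds nothing to the demand of $\ell$. Also $\bar o_i=0$. Lemma 4.1 gives $r_i\ge10V_t$. Prices above $T$ earn $i$ less than $2V_t$, so $F_i(T)=1$.

If $o_i=0$, apply Lemma 4.1 to $z$ and $z'$. It shows that $z$ prices at most $3T$. So $z$ adds $100m$ to the demand of $\ell$ on $[0,2T]$. If $r_i\ge\theta/1000=1000mT$, Lemma 4.2 applies and finishes the proof.

For the remaining case, note that in any profile a price below $T$ earns $\ell$ at most
$$200V_tF_i(T)+(100m+3)T\le200V_tF_i(T)+\theta/4.\tag{1}$$
If $F_i(T)\le\theta/(400V_t)$, this is less than the revenue $\theta$ from her wall. ∎

**Proof of Claim 5.3.**

*Part 1.* If $q_2>0$, then $\hat F_A(5\theta)\le\zeta$, so $A$ has an optimal price above $5\theta$. There she earns at most $\mu\rho_i+12\theta\zeta$, while the price $4\theta$ earns at least $4\theta q_2$. This bounds $\hat\rho_i$. If $F_A(5\theta)>3\zeta$, then $q_1=q_2=0$.

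*Part 2.* If $\hat F_A(5\theta)<\zeta$, then $q_2=1$ and $\hat\rho_i=4\theta/\mu$. So assume that $\hat F_A(5\theta)\ge\zeta$. Then $A$ has an optimal price below $6\theta$.

Let $W$ be the best revenue from the walls of $q_1$ and $q_2$ together. At prices up to $6\theta$, the other markets of $A$ or of $B$ earn at most $13\theta\mu\le10^{-4}\mu\rho_i$. Since $r_A\ge\mu\rho_i$, we get $W\ge0.999\mu\rho_i$.

It follows that every optimal price of $B$, and every optimal price of $A$ below $6\theta$, earns at least $0.999W$ from these two walls. Such a price lies in
$$I_1=[1.9\theta,2\theta+\delta]\quad\text{or}\quad I_2=[3.9\theta,4\theta+\delta].$$

If $\hat F_A(5\theta)>\zeta$, then $q_2=0$ and $B$ always prices in $I_1$. This forces $q_1=0$ and $W=0$, a contradiction. So $\hat F_A(5\theta)=\zeta$.

If $\hat F_B(3\theta)<\frac12$, then $q_1=1$ and $B$ always prices in $I_1$. If $\hat F_B(3\theta)>\frac12$, then $q_1=0$ and $B$ always prices in $I_2$. Both contradict the reading. So the reading is $\frac12$, and $B$ uses both intervals. Hence $(4\theta+\delta)q_2\ge0.999W$, which gives $\hat\rho_i\ge0.99\rho_i$.

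*Part 3.* Part 1 and $\rho_i\le2\theta/\mu$ exclude $q_2=1$, so the preceding analysis applies. We have $q_3=\frac34\hat\alpha_i$. On $I_1\cup I_2$, the demand of $A$ minus the demand of $B$ is therefore a function $\Delta(x)$ within $2\zeta$ of $\mu(a-1.5\hat\alpha_i)$.

Let $x,x'\in I_1\cup I_2$ be optimal for $A$ and $B$ respectively. Adding their optimality inequalities gives $x\Delta(x)\ge x'\Delta(x')$.

If $\hat F_A(3\theta)>0$, take $x\in I_1$ and $x'\in I_2$. This gives $a-1.5\hat\alpha_i\le7\zeta/\mu$. Symmetrically, if $A$ uses $I_2$, then $a-1.5\hat\alpha_i\ge-7\zeta/\mu$. If $A$ does not use $I_2$, then $F_A(3\theta)=F_A(5\theta+\delta)\ge\zeta/1.01$, so $\hat F_A(3\theta)>\zeta/2$. ∎

**Proof of Claim 5.4.** Write $V=V_t$ and $\rho=\rho^t$.

We first show that if a level $j>t+1$ is awake and sets $o_i=1$, then $\rho\ge10K^3\theta_j$. The offer gives $r_i\ge10K^3\theta_j$. If $i$ has an optimal price above $V/4$, then $r_i\le\rho$. Otherwise $F_i(V/4)=1$, so $\rho\ge3V/4\ge10K^3\theta_j$.

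At level $e(t)$, either $o_{h_t}=1$ or $\hat\alpha_{h_t}\ge\tau_t$. In both cases $\rho\ge\tau_tV/2=2K^2\theta_{e(t)}$.

At the principal level $v$ we have $\rho\le2\theta_{v+1}/\mu$. Indeed, $\rho<2K^3\theta_v$ if $v>t+1$, and $\rho\le1.01V$ if $v=t+1$. Claim 5.3(2) then gives $\hat\rho^t\ge0.99\rho>K^2\theta_v$.

If $o_i=1$ at this level, the first paragraph forces $v=t+1$. Then $F_i(T_v)=1$ by Claim 5.2, and both conclusions hold. Otherwise $\varphi_i\le0$. So $\hat\alpha_i\ge0.495\rho/V$ and $\hat F_A(3\theta_v)\ge\zeta/2$, and both conclusions hold again. ∎

**Proof of Claim 5.5.** Let $v$ be the principal level. Write $V=V_t$, $\rho=\rho^t$, $\theta=\theta_v$ and $\sigma=2\theta_{v+2}$. We measure revenues per unit of size. By Claim 5.4, both numbers $\rho_i$ are at least $0.47\rho$. So every seller on either side earns at least
$$0.47\rho\ge0.94K^2\theta.\tag{2}$$

We first check that an offer of a regular level adds nothing when its variable is zero. For a wall this is immediate. For the ladder, $F_i(T_{t+1})>\theta_{t+1}/(400V)$ implies $\rho\ge\theta_{t+1}/401$. Then (2) gives $r_i\ge\theta_{t+1}/1000$, so Claim 5.2 always applies.

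A regular level $j\le v-2$ measures $\hat\rho^t\le\rho+\theta_j<K^2\theta_j$, so its offers add nothing. Hence offers add demand only at prices up to $\sigma$. Since level $t$ is asleep, the supplier markets of $h_t$ add nothing. By discreetness, each probe posts a price at which her walls add something with probability at most $3\zeta$.

Below, $\xi$ denotes any quantity of absolute value at most $L^{O(1)}\zeta$. Such quantities are negligible even compared with $\sigma\tau_t/V$.

*Step 1: there is a gap above the low prices.* Without offers or walls, a price up to $6K\theta$ earns at most $1.03\cdot6K\theta$, which is less than (2). So $h_t$ and $k_t$ do not price in $(\sigma,6K\theta]$, and probes price up to $6K\theta$ with negligible probability. Let $\alpha_i=F_i(\sigma)$. Then
$$\alpha_i\ge0.48\rho/V\ge\tau_t/5,\qquad S_i(6K\theta)=\alpha_i+\xi.$$

*Step 2: there is a gap below the high prices.* Suppose that $p\in[2\sigma,0.6V]$ and $S_i(p)=\alpha_i+\xi$. Then $V-p$ is not optimal for any seller opposite to $i$, because
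$$(V-p)(\alpha_i+\xi)<(V-\sigma)\alpha_i.$$
By Step 1, neither side prices in $[V-6K\theta,V-2\sigma]$. So $S_i(V-x)$ is a constant $a_i$ for $x\in[2\sigma,6K\theta]$.

Apply Claims 5.4 and 5.3(3) at the principal level. Either $\alpha_i=1$ or $a_i\le1.5\hat\alpha_i+\xi$. In both cases
$$a_i\le1.6\alpha_i.\tag{3}$$

*Step 3: at prices above $6K\theta$, the closing markets add at most $0.01a_{h_t}$ to the demand of $k=k_t$.* If they add anything, some member of level $t$ has an optimal price $V/4-p$ with $p>6K\theta$, at which she sells only in her closing market. Thus $(V/4-p)F_k(p)\ge(V/4-\sigma)\alpha_k$, and so
$$(V-p)F_k(p)\ge\alpha_k(V-4\sigma)\frac{V-p}{V-4p}\ge\alpha_k(V+p).$$
This exceeds $V(\alpha_k+\xi)$, which bounds what the side of $h_t$ can earn above $V-2\sigma$. That side therefore never prices above $V-2\sigma$. So $a_{h_t}\ge1$, and the assertion follows.

*Step 4: intermediate prices are not used.* Consider a seller opposite to $i$. By (3) and Step 3, a price in $(6K\theta,0.6V]$ at which walls add nothing earns her at most
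$$0.6V(1.01\cdot1.6\alpha_i+\xi)<(V-\sigma)\alpha_i.$$
Hence $S_i(0.6V)=\alpha_i+\xi$ on both sides. Step 2 now shows that neither side prices in $[0.4V,V-2\sigma]$. We conclude that $a_i=\alpha_i+\xi$. It follows that $\rho_i\le\max(Va_i,2.02\sigma)\le1.001V\alpha_i$.

*Step 5: the offers are withdrawn.* Suppose that $\rho>2\tau_tV$. Let $i\in\{h_t,k_t\}$ have the larger $\alpha_i$. Consider a regular level $j\in\{v-1,v,v+1\}$ that watches pair $t$. Its reading satisfies
$$\hat\alpha_i\ge0.99\alpha_i\ge0.98\rho/V>\max\big(\tau_t,\ \hat\rho^t/(2V)\big).$$

If it measures $\hat\rho^t<K^2\theta_j$, then $o_i=0$. Otherwise $\rho\ge(K^2-1)\theta_j$, so $\rho_i\ge K^2\theta_j/4$. We also have $\rho_i\le2\theta_j/\mu$, as in the proof of Claim 5.4, and $a_i<1.5\hat\alpha_i-7\zeta/\mu$. Claim 5.3(3) gives $\hat F_A(3\theta_j)>\zeta/2$, so again $o_i=0$.

Thus $i$ receives offers only from levels $v+2$ and later. At prices up to $\sigma$ she earns at most
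$$1.03\sigma+11K^3\theta_{v+2}\le12K\theta.$$
This is less than (2), although she uses such prices with probability $\alpha_i>0$. The contradiction shows that pair $t$ is parked. ∎

**Proof of Claim 5.6.** Write $V=V_u$, $\theta=\theta_u$ and $R=\rho^u/V\ge\tau_u/2$. Every member earns at least $0.09\nu RV$ at the price $V/5$. We show that prices up to $100\theta$ earn less.

We first show that each partner of a member in a non-closing market prices up to $100\theta$ with probability at most $5R/\nu$.

- For $h_u$, this probability is at most $2R$.
- For a seller on a side of a pair $t<u$, it is at most $100\tau_t/\mu\le R$, since $\tau_t\le K^{-L}\tau_u$.
- For another member, call it $\pi$. Then $k_u$ can earn $\nu\pi V/5$. If $k_u$ has an optimal price above $V/4$, then $r_{k_u}\le RV$ and so $\pi\le5R/\nu$. Otherwise $R\ge3/4$ and the bound is trivial.

So the markets counted in $\omega$ earn a member at most $5\omega\theta R/\nu$. A ladder to pair $u-1$ earns at most $200V_{u-1}\cdot100\tau_{u-1}\le\theta R$, since $\tau_{u-1}V_{u-1}=K^{-L}\tau_uV$. At prices up to $100\theta$, the closing market earns at most $2\theta R$.

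The total is at most $10\omega\theta R/\nu$. This is less than $0.09\nu RV$, because $V\ge K^2\omega\theta/\nu^2$. ∎

**Proof of Claim 5.7.** Seller $k_u$ can earn $V_u-T_{u+1}$, while prices in $(T_{u+1},V_u/4]$ earn her at most $0.36V_u$. So Lemma 4.3 applies to level $u$, with $\beta=F_{k_u}(T_{u+1})$. Its parts 1 and 2, together with Claim 5.3(1), show that the level is discreet.

If the circuit is sound, it measures $\hat\rho^t\le\rho^t+\theta_u<K^2\theta_u$. If moreover $t=u-1$, then $\Lambda_t<10$ by $(*)$. So both variables $o_i$ of pair $t$ are zero. If the circuit is not sound, the walls of its outputs add nothing. In both cases, offers made by walls add nothing.

It remains to consider the two ladders when $t=u-1$. Since $F_i(T_u)\le100\tau_t$, inequality (1) shows that $\ell$ earns less than $\theta_u$ at prices below $T_u$. If $\nu\beta V_u\le\theta_u$, the circuit is exact, so $\bar o_i=1$ and her wall earns $\theta_u$. Otherwise her closing market earns at least $100\nu\beta V_u/5>\theta_u$. So $\ell$ never prices below $T_u$, and the ladder adds nothing. ∎
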